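\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Lnew}{L^2_{\mathrm{new}}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Prob}{Prob}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral gaps of random Belyi surfaces]{A short proof of nearly optimal spectral gaps for random Belyi surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shen and Wu that the first eigenvalue of a Brooks--Makover random surface exceeds $\frac14-O\big(\frac1{\log n}\big)$ with probability tending to one. The proof uses one operator and one test polynomial, does not pass through strong convergence, and reduces the error to $O\big(\frac1{(\log n)^2}\big)$.
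\end{abstract}

\maketitle

\section{Introduction}

The first eigenvalue $\lambda_1$ of a closed hyperbolic surface is at most $\frac14+o(1)$ as the genus grows \cite{Hub74}. Hide and Magee \cite{HM23} showed that $\frac14$ can be approached, as Buser \cite{Bus84} had predicted. It is now known that random surfaces approach it in each of the three standard models. We recall the results and refer to \cite{Pet26} for a survey.

\medskip
\noindent\emph{Brooks--Makover model}: A uniform gap was found in the original paper \cite{BM04}. Shen and Wu \cite{SW25} obtained the gap $\frac14-O(1/\log n)$ for surfaces made of $2n$ triangles. They deduce it from a quantitative strong convergence theorem for $\mathrm{PSL}(2,\Z)$. Strong convergence for a different random model of this group is proved in \cite{BJ26}.

\medskip
\noindent\emph{Weil--Petersson model}: The gap $\frac14-\epsilon$ is due to Anantharaman and Monk \cite{AM25}. Hide, Macera and Thomas \cite{HMT25b} made the error polynomially small, and their method is extended to surfaces with cusps in \cite{HHMTWZ26}.

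\medskip
\noindent\emph{Covering model}: New eigenvalues below $\frac14-\epsilon$ were excluded in \cite{HM23} for a cusped base, and by Magee, Puder and van Handel \cite{MPvH25} for a closed base. A polynomial error for a closed base is given in \cite{HMT25a}.

\medskip
Let $\mathcal F_n^\star$ be the set of pairs $(\Gamma,\mathcal O)$, where $\Gamma$ is a cubic graph formed by matching the $6n$ half-edges at $2n$ vertices, and $\mathcal O$ is a cyclic order of the half-edges at each vertex. Give this set the uniform measure $\Prob^n_{\mathrm{BM}}$. Place an ideal triangle at each vertex and glue sides along the edges, matching midpoints and respecting orientations. This gives a cusped surface $S^O=S^O(\Gamma,\mathcal O)$. Filling in its punctures gives a compact Riemann surface $S^C=S^C(\Gamma,\mathcal O)$. An inequality for $\lambda_1(S^C)$ will include the assertion that $S^C$ is connected of genus at least $2$, and will refer to its hyperbolic metric. We prove the following, which contains \cite[Theorem 1.1]{SW25}.

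\begin{theorem}\label{t-main}
As $n\to\infty$,
\[
\Prob^n_{\mathrm{BM}}\left((\Gamma,\mathcal O)\in\mathcal F_n^\star;\ \lambda_1\big(S^C(\Gamma,\mathcal O)\big)>\frac14-\frac{10^6}{(\log n)^2}\right)=1-O\big(n^{-1/3}\big).
\]
\end{theorem}

The proof in \cite{SW25} expands expected traces to all orders. It bounds the first correction by means of the rapid decay property and a decomposition of words, extends that correction to a distribution, and passes to matrix coefficients. It then approximates a truncated heat operator by operators of finite rank. None of these steps occurs below, and we quote only textbook facts. In exchange, we do not recover the strong convergence theorem of \cite{SW25}.

\medskip
\noindent\textbf{Strategy of the proof of Theorem \ref{t-main}.}
The surface $S^O$ covers the modular surface with degree $N=6n$, and corresponds to a random action of $G=\mathrm{PSL}(2,\Z)$ on $N$ points. Write $\fix(\gamma)$ for the number of fixed points of $\gamma\in G$, $|\gamma|$ for its word length, and $\E_N$ for expectation. The set of proper powers
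\[
\Pow=\{\delta^l;\ \delta\in G,\ l\ge2\}
\]
plays a special role. Note that it contains every element of finite order.

Let $K$ be the operator of averaging over balls of a large radius $R$, and let $\rho$ be the factor by which it multiplies Laplace eigenfunctions of eigenvalue $\frac14$. Let $\chi$ cut off the cusps at height $e^R$. We study $A=\chi K^2\chi$ on the functions orthogonal to those lifted from the modular surface. An eigenvalue below $\frac14-81/R^2$ on this space forces $\|A\|\ge24\rho^2$. So it is enough to bound $\|A\|$ \emph{up to a constant factor}, and this is the source of the simplification. We use two propositions, one probabilistic and one deterministic.

\begin{proposition}[=Proposition \ref{p-poly}]\label{i-poly}
Let $W:G\to\R$ be supported on $\{|\gamma|\le q\}$, and set $\Psi(N)=\sum_\gamma W(\gamma)(\E_N[\fix(\gamma)]-1)$. If $|\Psi(N)|\le MN$ for all $N\in6\N$, then for $N\ge96q^2$,
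\[
|\Psi(N)|\le4N\sum_{\gamma\in\Pow}|W(\gamma)|+O\Big(\frac{q^8M}{N}\Big).
\]
\end{proposition}

\begin{proposition}[part of Proposition \ref{p-trace}]\label{i-trace}
We have $\Tr A^j=\sum_\gamma w_j(\gamma)(\fix(\gamma)-1)$, with weights $w_j\ge0$ that are independent of the cover, are supported on $\{|\gamma|\le je^{3R}\}$, and satisfy
\[
\sum_{\gamma\in\Pow}w_j(\gamma)=O\big((jR)^3\rho^{2j}\big).
\]
\end{proposition}

We apply them to $\Tr h(A)$, where
\[
h(t)=\big(1-(1-t)^m\big)^p,\qquad m\approx\frac1{4\rho^2},\qquad p\approx2\log N,\qquad R=\frac{\log N}{100}.
\]
This polynomial takes values in $[0,1]$ on $[0,1]$, and is at least $N^{-1/6}$ on $[24\rho^2,1]$. At $t=\rho^2$ it is at most $N^{-2}$, \emph{even after its coefficients are replaced by their absolute values}. The proper powers can therefore be handled by the triangle inequality.

Several ingredients come from earlier work, although we prove them all. Proposition \ref{i-poly} is the first step of the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH24}. The count of fixed points behind it follows Nica \cite{Nic94} and Linial--Puder \cite{LP10}, and was done for this model in \cite{SW25}. The passage from $S^O$ to $S^C$ is also from \cite{SW25}. The polynomial method has been combined with Selberg's trace and pre-trace formulas in \cite{HMT25b,KT26,HHMTWZ26}, and operators are cut off in the cusps in \cite{HM23,Moy25}. That eigenfunctions below $\frac14$ do not concentrate in cusps is well known; compare \cite{Gam02}. Polynomials like $h$ are classical approximations of a step function \cite{Kuh64}.

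\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{s-bm} sets up the model and compares $S^O$ with $S^C$. Section \ref{s-fix} proves Proposition \ref{i-poly}. Section \ref{s-op} studies the operator $A$ and proves Proposition \ref{i-trace} and Theorem \ref{t-main}. All implied constants are absolute.

\section{Brooks--Makover model}\label{s-bm}

\subsection{The modular group}
We write $d$ for hyperbolic distance, $dz$ for hyperbolic area, $\Delta\ge0$ for the Laplacian, and $\ii=\sqrt{-1}\in\H$. The group $G$ is the free product of the groups of orders $2$ and $3$ generated by
\[
b=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad c=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.
\]
Let $|\gamma|$ be the number of letters $b$ in the reduced word of $\gamma$. This length is subadditive, and
\begin{equation}\label{e-count}
\#\{\gamma\in G;\ d(\ii,\gamma\ii)\le t\}=O(e^t),\qquad |\gamma|=O\big(e^{d(\ii,\gamma\ii)/2}\big).
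\end{equation}
The first bound is a comparison of areas. For the second, note that up to powers of $c$ on both sides, $\gamma$ is a product of $|\gamma|$ factors $cb=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $c^{-1}b=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Each factor raises the sum of the entries by at least $1$. On the other hand, the squares of the entries of $\gamma$ add up to $2\cosh d(\ii,\gamma\ii)$.

Let $F=\{z\in\H;\ |z|\ge1,\ |\operatorname{Re}z|\le\frac12\}$ be the usual fundamental domain. The height $Y(z)=\max_{\gamma\in G}\im\gamma z$ equals $\im z$ on $F$. The set $\{Y>1\}$ is a disjoint union of open horoballs, the translates of $\{\im z>1\}$. Moving from $\ii$ horizontally and then vertically shows that, for $t\ge0$,
\begin{equation}\label{e-diam}
z\in F\text{ and }Y(z)\le e^t\quad\Longrightarrow\quad d(\ii,z)\le t+1.
\end{equation}

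We use two standard facts of spectral theory; see \cite{Iwa02,Ber16}.
\begin{itemize}
\item[(S1)] On a hyperbolic surface of finite area, the spectrum in $[0,\frac14)$ consists of finitely many $L^2$ eigenvalues. On $G\backslash\H$ it consists of the simple eigenvalue $0$ alone.
\item[(S2)] If $\Delta f=\lambda f$ on $\H$, the average of $f$ over the ball $B(z,R)$ equals $f(z)$ times a number that depends only on $\lambda$ and $R$.
\end{itemize}

\subsection{Random surfaces as covers}
Number the half-edges by $[N]=\{1,\dots,N\}$, where $N=6n$. The matching is an involution $\sigma$ of $[N]$, and the orientation is a permutation $\tau$ of order $3$ whose cycles are the vertices. Neither has a fixed point. Renumbering half-edges changes neither the surface nor the law of $\sigma$. So we fix $\tau=(1\,2\,3)(4\,5\,6)\cdots$ and take $\sigma$ uniformly at random. Let $G$ act on $[N]$ by $b\mapsto\sigma$ and $c\mapsto\tau$. As Brooks and Makover observed (see \cite{Pet26,SW25}),
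\[
S^O=G\backslash(\H\times[N]).
\]
Indeed, the translates of the ideal triangle $T$ with vertices $0,1,\infty$ tile $\H$. The stabilizer of $T$ is generated by the rotation $c$, and $b$ is the half-turn about the midpoint of the side $(0,\infty)$. Give the label $x$ to the image of this side in the sheet $\H\times\{x\}$. Then the quotient has one triangle for each cycle of $\tau$, with sides labeled in that cyclic order, and side $x$ is glued to side $\sigma x$.

A function on $S^O$ is thus a map $f:\H\to\R^N$ with $f(\gamma z)=\pi(\gamma)f(z)$, where $\pi$ is the permutation representation, and $\|f\|^2=\int_F|f|^2dz$. Let $V\subset\R^N$ consist of the vectors with sum zero, and let $\Lnew\cong L^2(F;V)$ consist of the maps with values in $V$. Then $\Delta$ respects the splitting
\[
L^2(S^O)=L^2(G\backslash\H)\oplus\Lnew,
\]
and the trace of $\pi(\gamma)$ on $V$ is $\fix(\gamma)-1$.

\subsection{Comparison with the compact surface}
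The next lemma and its proof are those of \cite[Proposition 2.1]{SW25}.

\begin{lemma}\label{l-compare}
If $S^O$ is connected, has genus at least $2$, and has no spectrum in $(0,\Lambda)$ for some $\Lambda>0$, then $\lambda_1(S^C)\ge\Lambda$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a first eigenfunction on $S^C$, and let $\bar\varphi$ be its mean for the area of $S^O$. The Dirichlet integral is conformally invariant. By the Schwarz--Pick lemma, the area form of $S^O$ dominates that of $S^C$. Therefore
\[
\lambda_1(S^C)\int_{S^C}\varphi^2=\int_{S^O}|\nabla\varphi|^2\ge\Lambda\int_{S^O}(\varphi-\bar\varphi)^2\ge\Lambda\int_{S^C}(\varphi-\bar\varphi)^2\ge\Lambda\int_{S^C}\varphi^2,
\]
where the last step uses $\int_{S^C}\varphi=0$.
\end{proof}

\section{Fixed points of the random action}\label{s-fix}

Throughout this section $N\in6\N$, and $q\ge1$ is an integer.

\subsection{Expected number of fixed points}
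Set $D(t)=\prod_{i=1}^q(1-(2i-1)t)$.

\begin{lemma}\label{l-fix}
If $|\gamma|\le q$, there is a polynomial $P_\gamma$ of degree at most $q+1$ such that
\[
\frac{\E_N[\fix(\gamma)]-1}{N}=\frac{P_\gamma(1/N)}{D(1/N)}\qquad\text{for all }N\ge3q.
\]
It satisfies $|P_\gamma(0)|\le1$ and $|P_\gamma'(0)|\le2q^2$. If $\gamma\notin\Pow$, then $P_\gamma(0)=P_\gamma'(0)=0$.
\end{lemma}

\begin{proof}
For the identity take $P_\gamma=(1-t)D$, noting that $D'(0)=-q^2$. Any other element of finite order is conjugate to $b$ or $c^{\pm1}$. It has no fixed point, and we take $P_\gamma=-tD$.

If $\gamma$ has infinite order, we may conjugate it to $c^{\epsilon_k}b\cdots c^{\epsilon_1}b$ with $1\le k\le q$ and $\epsilon_i=\pm1$. Call a sequence of half-edges $(x_i,y_i)_{i\in\Z/k\Z}$ a \emph{walk} if $x_i\ne y_i$ and $x_{i+1}=\tau^{\epsilon_i}y_i$ for all $i$, and any two of the pairs $\{x_i,y_i\}$ are equal or disjoint. Following a fixed point $x_1$ through the word, we see that $\fix(\gamma)$ is the number of walks with $\sigma x_i=y_i$ for all $i$.

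A walk traces a connected graph, whose vertices are the $v$ cycles of $\tau$ that it meets and whose edges are its $a$ distinct pairs. Since $y_i\ne x_{i+1}$, every degree is at least $2$. Hence $v\le a\le k$.

Say that two walks have the same \emph{shape} if they differ by a permutation of $[N]$ commuting with $\tau$, that is, by permuting and rotating the vertices. The list of shapes is the same for all $N\ge3q$. A shape contains $N(N-3)\cdots(N-3v+3)$ walks, and $a$ given disjoint pairs belong to $\sigma$ with probability $\prod_{i=1}^a(N-2i+1)^{-1}$. Thus
\begin{equation}\label{e-fix}
\E_N[\fix(\gamma)]=\sum_{\text{shapes}}\frac{\prod_{i=0}^{v-1}(N-3i)}{\prod_{i=1}^{a}(N-2i+1)},
\end{equation}
and we may take
\[
P_\gamma(t)=\sum_{\text{shapes}}t^{1+a-v}\prod_{i=1}^{v-1}(1-3it)\prod_{i=a+1}^{q}(1-(2i-1)t)\ -\ tD(t).
\]
This has degree at most $q+1$ and vanishes at $0$. Moreover $P_\gamma'(0)+1$ is the number of shapes with $a=v$.

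If $a=v$, every degree is $2$, so the graph is a cycle of length $v$. The walk never backtracks, so it runs around this cycle $k/v$ times. Hence $v$ divides $k$, the sequences $x_i,y_i,\epsilon_i$ have period $v$, and $y_1,\dots,y_v$ lie at distinct vertices. For each $v$ these conditions allow at most one shape. For $v=k$ they can always be met, and for $v<k$ they force $\gamma\in\Pow$. So $0\le P_\gamma'(0)<k$, and $P'_\gamma(0)=0$ if $\gamma\notin\Pow$.
\end{proof}

The same formula gives the little that we need about the genus. Much more is known \cite{BM04}.

\begin{corollary}\label{c-genus}
The probability that $S^O$ is connected of genus at most $1$ is $O(1/n)$.
\end{corollary}

\begin{proof}
By Euler's formula such a surface has at least $n$ cusps. The cusps correspond to the cycles of $c^{-1}b$ on $[N]$, and at most $6n/7$ cycles have length greater than $6$. Hence $\fix((c^{-1}b)^{60})\ge n/7$. This variable has bounded expectation by \eqref{e-fix}, because $v\le a$.
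\end{proof}

\subsection{The polynomial method}
Write $\|\cdot\|_I$ for the supremum norm on $I=[0,\theta]$. The inequality of A.~A.~Markov \cite[Chapter 3]{Che66} states that a real polynomial $P$ of degree at most $k$ satisfies $\|P'\|_I\le2k^2\theta^{-1}\|P\|_I$. We use it as in \cite{CGTvH24}.

\begin{proposition}\label{p-poly}
Let $W:G\to\R$ be supported on $\{|\gamma|\le q\}$, and set $\Psi(N)=\sum_\gamma W(\gamma)(\E_N[\fix(\gamma)]-1)$. If $|\Psi(N)|\le MN$ for all $N\in6\N$, then for $N\ge96q^2$,
\[
|\Psi(N)|\le4N\sum_{\gamma\in\Pow}|W(\gamma)|+O\Big(\frac{q^8M}{N}\Big).
\]
\end{proposition}

\begin{proof}
Take $\theta=1/(96q^2)$, so that $\frac12\le1-q^2\theta\le D\le1$ on $I$. The polynomial $P=\sum_\gamma W(\gamma)P_\gamma$ has degree at most $2q$. At the points $1/N\in I$ with $N\in6\N$ we have $P(1/N)=D(1/N)\Psi(N)/N$, so $|P|\le M$ there. Every point of $I$ is within $6\theta^2$ of one of these points. Markov's inequality gives
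\[
\|P\|_I\le M+6\theta^2\cdot8q^2\theta^{-1}\|P\|_I=M+\tfrac12\|P\|_I.
\]
Hence $\|P\|_I\le2M$, and two more applications give $\|P''\|_I=O(q^8M)$. By Taylor's formula,
\[
|\Psi(N)|\le2N|P(1/N)|\le2N|P(0)|+2|P'(0)|+\frac{\|P''\|_I}{N}.
\]
By Lemma \ref{l-fix}, the first two terms add up to at most $(2N+4q^2)\sum_{\gamma\in\Pow}|W(\gamma)|$.
\end{proof}

\section{A truncated averaging operator}\label{s-op}

In this section $R$ is larger than a suitable absolute constant.

\subsection{Averaging over balls}
Let $Kf(z)$ be the average of $f$ over $B(z,R)\subset\H$. This ball has area $\beta=2\pi(\cosh R-1)\ge e^R$. The kernel $K_j(z,z')\ge0$ of $K^j$ depends only on $d(z,z')$, and vanishes when $d(z,z')>jR$. By (S2), $K$ multiplies eigenfunctions of eigenvalue $\frac14-r^2$ by a number $\mu(r)$. Set $\rho=\mu(0)$.

\begin{lemma}\label{l-ball}
For all $r\ge0$ and $j\ge1$,
\[
e^{-R/2}\le\rho\le\tfrac12,\qquad \mu(r)\ge\tfrac18e^{rR/2}\rho,\qquad K_j(z,z')\le\rho^je^{-d(z,z')/2}.
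\]
\end{lemma}

\begin{proof}
The ball $B(\ii,R)$ consists of the points $x+\ii e^u$ with $x^2\le2e^u(\cosh R-\cosh u)$. Averaging the eigenfunction $(\im z)^{1/2+r}$ over it gives
\[
\mu(r)=\int_{-R}^Re^{ru}\psi(u)\,du,\qquad \psi(u)=\beta^{-1}\sqrt{8(\cosh R-\cosh u)}.
\]
So $\rho=O(Re^{-R/2})$, which is at most $\frac12$ for large $R$. Also $\rho\ge e^{-R/2}$, because $\im z\ge e^{-R}$ on the ball.

The function $\psi$ is even, concave and nonnegative. Thus $\psi(\frac{R+u}2)\ge\frac12\psi(u)$, and $\int_{R/2}^R\psi\ge\frac14\int_0^R\psi=\rho/8$. This gives the bound on $\mu(r)$.

Finally, $K_1(z,\ii)\le\rho(\im z)^{1/2}$ for all $z$: on the ball the left side is at most $e^{-R}$ and the right side is at least $e^{-R}$. Applying $K^{j-1}$ gives $K_j(z,\ii)\le\rho^j(\im z)^{1/2}$. Now take $z=\ii e^{-t}$, which is at distance $t$ from $\ii$.
\end{proof}

The operator $K$ commutes with $G$, so it acts on $L^2(S^O)$ and preserves $\Lnew$. Being a symmetric Markov operator, it is a self-adjoint contraction. Let $\chi$ be the indicator function of $\{Y\le e^R\}$, and define
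\[
A=\chi K^2\chi:\Lnew\to\Lnew.
\]
Then $0\le A\le1$, and $\|A\|=\|K\chi\|^2=\|\chi K\|^2$.

\begin{lemma}\label{l-detect}
If $\Delta$ has an eigenvalue $\lambda\le\frac14-\frac{81}{R^2}$ on $\Lnew$, then $\|A\|\ge24\rho^2$.
\end{lemma}

\begin{proof}
Write $\lambda=\frac14-r^2$ with $rR\ge9$, and let $f\in\Lnew$ be an eigenfunction of norm $1$, viewed as a real function on $S^O$. Put $\eta=\min\{1,R^{-1}\log^+Y\}$, so that $\eta\ge1-\chi$ and $|\nabla\eta|\le\chi/R$ almost everywhere. The function $u=\eta f$ vanishes outside the cusps $\{Y>1\}$. Hardy's inequality $\int u_y^2\,dy\ge\frac14\int u^2y^{-2}dy$ on the vertical lines of these cusps gives
\[
\tfrac14\|\eta f\|^2\le\|\nabla(\eta f)\|^2=\langle\nabla f,\nabla(\eta^2f)\rangle+\|f\nabla\eta\|^2\le\lambda\|\eta f\|^2+R^{-2}\|\chi f\|^2.
\]
Hence $\|(1-\chi)f\|\le\|\eta f\|\le(rR)^{-1}\|\chi f\|$, and so $\|\chi f\|^2\ge\frac12$. By Lemma \ref{l-ball},
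\[
\|A\|\ge\|\chi Kf\|^2=\mu(r)^2\|\chi f\|^2\ge\frac{e^9}{128}\rho^2\ge24\rho^2.\qedhere
\]
\end{proof}

\subsection{Estimates for traces}
We first show that proper powers are sparse. The computation is the one that gives the geometric side of Selberg's trace formula, but we need only upper bounds.

\begin{lemma}\label{l-powers}
Let $L\ge2R$ and $\phi(t)=e^{-t/2}\,1_{t\le L}$. Then
\[
\sum_{\gamma\in\Pow}\int_F\chi(z)\,\phi(d(z,\gamma z))\,dz=O(L^3).
\]
\end{lemma}

\begin{proof}
The identity contributes $O(1)$. By unfolding, the conjugacy class of any other $\gamma$ contributes at most the integral of $\chi(z)\phi(d(z,\gamma z))$ over $Z\backslash\H$, for any subgroup $Z$ of its centralizer. Set $s(z)=2\sinh\frac12d(z,\gamma z)$. The integrand is at most $1/s$, and it vanishes unless $s\le e^{L/2}$ and $\im z\le e^{L/2}$. The formulas for $s$ used below are in \cite[Section 7.35]{Bea83}.

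\emph{Elliptic classes.} There are three, with rotation angles $\alpha=\pi,\pm2\pi/3$. Take $Z$ trivial. In polar coordinates $(u,\vartheta)$ about the fixed point, $dz=\sinh u\,du\,d\vartheta$ and $s=2|\sin(\alpha/2)|\sinh u\ge\sinh u$. Only $u\le L$ occurs, so each class contributes at most $2\pi L$.

\emph{Parabolic classes.} These are represented by $z\mapsto z+l$ with $l\in\Z\setminus\{0\}$, for which $s=|l|/y$ at $z=x+\ii y$. Take $Z$ to be the integer translations. We integrate $dx\,dy/(|l|y)$ over $0\le x\le1$ and $|l|e^{-L/2}\le y\le e^{L/2}$. The result is at most $L/|l|$, and is zero unless $|l|\le e^L$. The total is $O(L^2)$.

\emph{Hyperbolic classes.} Let $\gamma=\delta^l$ with $l\ge2$, and take $Z=\langle\delta\rangle$. The translation length $\ell$ of $\delta$ exceeds $1$, as $|\operatorname{tr}\delta|\ge3$. In Fermi coordinates $(u,t)\in\R\times[0,\ell]$ about the axis, $dz=\cosh u\,du\,dt$ and $s=2\sinh(l\ell/2)\cosh u\ge e^{|u|}$. Only $|u|\le L/2$ and $\ell\le L$ occur. So the classes of the powers of $\delta$ contribute at most
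\[
\sum_{l\ge2}\frac{\ell L}{2\sinh(l\ell/2)}=O(L^2e^{-\ell}).
\]
No horoball contains a complete geodesic, so the axis of $\delta$ meets $\{Y\le1\}$. By \eqref{e-diam}, some conjugate of $\delta$ moves $\ii$ by at most $\ell+2$. By \eqref{e-count}, there are $O(e^k)$ conjugacy classes of $\delta$ with $k\le\ell<k+1$. Summing over the integers $1\le k\le L$ gives $O(L^3)$.
\end{proof}

\begin{proposition}\label{p-trace}
The operator $A$ is of trace class. For each $j\ge1$ there is a function $w_j:G\to[0,\infty)$, depending on $R$ but not on $N$ or $\sigma$, such that
\[
\Tr A^j=\sum_{\gamma\in G}w_j(\gamma)(\fix(\gamma)-1).
\]
It is supported on $\{|\gamma|\le je^{3R}\}$, and
\[
\sum_{\gamma\in G}w_1(\gamma)\le e^{5R},\qquad \sum_{\gamma\in\Pow}w_j(\gamma)=O\big((jR)^3\rho^{2j}\big).
\]
\end{proposition}

\begin{proof}
On $L^2(F;V)$ the operator $K\chi$ has kernel $\sum_\gamma K_1(z,\gamma z')\chi(z')\pi(\gamma)$. By \eqref{e-diam}, the nonzero terms have $d(z,\gamma\ii)\le2R+1$, so by \eqref{e-count} their number is bounded independently of $z$ and $z'$. As $F$ has finite area, $K\chi$ is Hilbert--Schmidt. Thus $A=(K\chi)^*K\chi$ is of trace class, and $\Tr A^j$ is the integral of the trace of the cyclic product of the kernels. Unfolding this integral gives the stated formula, with
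\[
w_j(\gamma)=\int_{F\times\H^{j-1}}\prod_{i=0}^{j-1}\chi(z_i)K_2(z_i,z_{i+1})\,dz_0\cdots dz_{j-1},\qquad z_j=\gamma z_0.
\]

Suppose that the integrand is nonzero at some point. Choose $\gamma_i$ with $z_i\in\gamma_iF$, taking $\gamma_0=1$ and $\gamma_j=\gamma$. By \eqref{e-diam}, $d(\gamma_i\ii,\gamma_{i+1}\ii)\le4R+2$. Then \eqref{e-count} gives $|\gamma_i^{-1}\gamma_{i+1}|\le e^{3R}$, and hence $|\gamma|\le je^{3R}$. For $j=1$ it also shows that $w_1$ is supported on $O(e^{4R})$ elements. Since $K_2\le1$, the bound on $\sum w_1$ follows.

Finally, drop the factors $\chi(z_i)$ with $i\ge1$. By Lemma \ref{l-ball}, with $L=2jR$,
\[
w_j(\gamma)\le\int_F\chi(z)K_{2j}(z,\gamma z)\,dz\le\rho^{2j}\int_F\chi(z)\phi(d(z,\gamma z))\,dz.
\]
Lemma \ref{l-powers} now gives the last assertion.
\end{proof}

\subsection{The operator norm and the proof of Theorem \ref{t-main}}

\begin{theorem}\label{t-norm}
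Let $N=6n$ be large and $R=\frac1{100}\log N$. Then
\[
\Prob^n_{\mathrm{BM}}\big(\|A\|\ge24\rho^2\big)=O\big(N^{-1/3}\big).
\]
\end{theorem}

\begin{proof}
Set $m=\lfloor1/(4\rho^2)\rfloor$ and $p=\lceil2\log N\rceil$. By Lemma \ref{l-ball}, $\frac18\le m\rho^2\le\frac14$ and $m\le e^R$. For large $N$ we also have $p\le3\log N\le e^R$. Let
\[
h(t)=\big(1-(1-t)^m\big)^p=\sum_{j=1}^{mp}h_jt^j.
\]
On $[0,1]$ we have $0\le h(t)\le mt$. Expanding by the binomial theorem,
\begin{equation}\label{e-coeff}
\sum_j|h_j|\rho^{2j}\le\big((1+\rho^2)^m-1\big)^p\le(e^{1/4}-1)^p\le e^{-p}\le N^{-2}.
\end{equation}

Put $W=\sum_jh_jw_j$. By Proposition \ref{p-trace}, it is supported on $\{|\gamma|\le q\}$ with $q=\lceil e^{5R}\rceil$. Keep $R$, $h$ and $W$ fixed, and consider covers of an arbitrary degree $N'\in6\N$. For each of them $\sum_\gamma W(\gamma)(\fix(\gamma)-1)=\Tr h(A)$, and
\[
0\le\Tr h(A)\le m\Tr A\le e^{6R}N'.
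\]
So Proposition \ref{p-poly} applies with $M=e^{6R}$. By Proposition \ref{p-trace} and \eqref{e-coeff},
\[
\sum_{\gamma\in\Pow}|W(\gamma)|=O\big((mpR)^3N^{-2}\big)=O\big(e^{9R}N^{-2}\big).
\]
Since $N=e^{100R}\ge96q^2$, we obtain
\begin{equation}\label{e-mean}
\E_N[\Tr h(A)]=O\Big(\frac{e^{9R}}N+\frac{e^{46R}}N\Big)=O\big(N^{-1/2}\big).
\end{equation}

The norm of the compact operator $A\ge0$ is one of its eigenvalues. If $\|A\|\ge24\rho^2$, then $m\|A\|\ge3$, and so
\[
\Tr h(A)\ge h(\|A\|)\ge(1-e^{-3})^p\ge e^{-p/18}\ge N^{-1/6}.
\]
As $\Tr h(A)$ is always nonnegative, \eqref{e-mean} shows that this has probability $O(N^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $R=\frac1{100}\log(6n)$ and $\Lambda=\frac14-81/R^2$, which is positive for large $n$. By Theorem \ref{t-norm} and Lemma \ref{l-detect}, with probability $1-O(n^{-1/3})$ the Laplacian on $\Lnew$ has no eigenvalue in $[0,\Lambda]$. By (S1), the spectrum of $S^O$ in $[0,\Lambda]$ then consists of the simple eigenvalue $0$. In particular $S^O$ is connected. By Corollary \ref{c-genus}, its genus is at least $2$ outside a further event of probability $O(1/n)$. Lemma \ref{l-compare} now gives
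\[
\lambda_1(S^C)\ge\frac14-\frac{810000}{(\log6n)^2}>\frac14-\frac{10^6}{(\log n)^2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{HHMTWZ26}

\bibitem[AM25]{AM25} N. Anantharaman and L. Monk, \emph{Friedman--Ramanujan functions in random hyperbolic geometry and application to spectral gaps II}, arXiv:2502.12268.

\bibitem[BJ26]{BJ26} M. Barbieri and U. Jezernik, \emph{Strong convergence of random representations of free products of finite groups}, arXiv:2602.11905.

\bibitem[Bea83]{Bea83} A. F. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem[Ber16]{Ber16} N. Bergeron, \emph{The spectrum of hyperbolic surfaces}, Springer, 2016.

\bibitem[BM04]{BM04} R. Brooks and E. Makover, \emph{Random construction of Riemann surfaces}, J. Differential Geom. \textbf{68} (2004), 121--157.

\bibitem[Bus84]{Bus84} P. Buser, \emph{On the bipartition of graphs}, Discrete Appl. Math. \textbf{9} (1984), 105--109.

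\bibitem[CGTvH24]{CGTvH24} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.

\bibitem[Che66]{Che66} E. W. Cheney, \emph{Introduction to approximation theory}, McGraw-Hill, 1966.

\bibitem[Gam02]{Gam02} A. Gamburd, \emph{On the spectral gap for infinite index ``congruence'' subgroups of $\mathrm{SL}_2(\Z)$}, Israel J. Math. \textbf{127} (2002), 157--200.

\bibitem[HHMTWZ26]{HHMTWZ26} Y. He, W. Hide, D. Macera, J. Thomas, Y. Wu and H. Zhang, \emph{Nearly optimal spectral gaps for random hyperbolic surfaces with not many cusps}, arXiv:2612.03584.

\bibitem[HM23]{HM23} W. Hide and M. Magee, \emph{Near optimal spectral gaps for hyperbolic surfaces}, Ann. of Math. \textbf{198} (2023), 791--824.

\bibitem[HMT25a]{HMT25a} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with polynomial rate for random covering surfaces}, arXiv:2505.08479.

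\bibitem[HMT25b]{HMT25b} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with polynomial rate for Weil--Petersson random surfaces}, arXiv:2508.14874.

\bibitem[Hub74]{Hub74} H. Huber, \emph{\"Uber den ersten Eigenwert des Laplace-Operators auf kompakten Riemannschen Fl\"achen}, Comment. Math. Helv. \textbf{49} (1974), 251--259.

\bibitem[Iwa02]{Iwa02} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[KT26]{KT26} E. Kim and Z. Tao, \emph{Polynomial bounds for eigenfunctions and eigenvalues on random covers of hyperbolic surfaces}, arXiv:2603.01127.

\bibitem[Kuh64]{Kuh64} H. Kuhn, \emph{Ein elementarer Beweis des Weierstra\ss schen Approximationssatzes}, Arch. Math. \textbf{15} (1964), 316--317.

\bibitem[LP10]{LP10} N. Linial and D. Puder, \emph{Word maps and spectra of random graph lifts}, Random Structures Algorithms \textbf{37} (2010), 100--135.

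\bibitem[MPvH25]{MPvH25} M. Magee, D. Puder and R. van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, arXiv:2504.08988.

\bibitem[Moy25]{Moy25} J. Moy, \emph{Spectral gap of random covers of negatively curved noncompact surfaces}, arXiv:2505.07056.

\bibitem[Nic94]{Nic94} A. Nica, \emph{On the number of cycles of given length of a free word in several random permutations}, Random Structures Algorithms \textbf{5} (1994), 703--730.

\bibitem[Pet26]{Pet26} B. Petri, \emph{Bass notes of random hyperbolic surfaces of large genus}, arXiv:2607.06331.

\bibitem[SW25]{SW25} Y. Shen and Y. Wu, \emph{Nearly optimal spectral gaps for random Belyi surfaces}, arXiv:2511.02517.

\end{thebibliography}

\end{document}
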